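\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{The regularity threshold for a damped wave approximation of the Navier-Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the damped wave approximation of the Navier-Stokes equations in $\R^n$, $n=2,3$. For data of Sobolev regularity $\sigma>\frac{n-1}{4}$, we prove that it has a solution on any time interval on which the Navier-Stokes solution is regular, whatever the size of the latter. The solution is Lipschitz in the data and converges in the critical norm, uniformly in time and at the optimal rate. The regularity previously needed was $\sigma=1$ in dimension two and $\sigma>1$ in dimension three.

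Our range of $\sigma$ is sharp. In dimension two, the Lipschitz estimate fails for $0\le\sigma\le\frac14$. In dimension three, smooth data that are arbitrarily small in the critical space $H^{1/2}$ can lead to breakdown or to norm inflation.
\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of an incompressible viscous fluid filling $\R^n$, $n=2$ or $3$, obey the Navier-Stokes equations
\begin{equation}\label{ns}
\partial_tv-\Delta v=-\nabla\cdot(v\otimes v)-\nabla p,\qquad \nabla\cdot v=0,\qquad v|_{t=0}=v_0 .
\end{equation}
Their critical Sobolev space is $\dot H^{s_c}$, with $s_c=\frac n2-1$. We are interested in the hyperbolic perturbation, of Cattaneo type,
\begin{equation}\label{nlw}
\left\{\begin{array}{l}
\eps\partial_{tt}u^\eps+\partial_tu^\eps-\Delta u^\eps=-\P\nabla\cdot(u^\eps\otimes u^\eps),\qquad \nabla\cdot u^\eps=0,\\[2pt]
(u^\eps,\partial_tu^\eps)|_{t=0}=(u_0^\eps,u_1^\eps),
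\end{array}\right.
\end{equation}
where $\P$ is the Leray projection. All initial data are real and divergence-free.

In \cite{BNP}, Brenier, Natalini and Puel derived \eqref{nlw} from a relaxation of the Euler equations. They justified the limit $\eps\to0$ on the two-dimensional torus for data in $H^2\times H^1$.

In \cite{PR}, Paicu and Raugel used Strichartz estimates to obtain global solutions for small $\eps$. Their data lie in $H^1\times L^2$ when $n=2$, and in $H^{1+\delta}\times H^\delta$, $\delta>0$, under a smallness condition when $n=3$. They also allow an external force, which we do not consider.

In \cite{H}, Hachicha treated limit data $v_0\in H^{s_c+s}$, $0<s<1$, small if $n=3$, approximated by data in $H^{\frac n2+\delta}\times H^{\frac n2-1+\delta}$. Her energy method gives global existence and the estimate
\begin{equation}\label{old}
\sup_{0\le t\le T}\|u^\eps-v\|_{\dot H^{s_c}}^2\le C_T\,\eps^{(s/2)^-}\qquad\text{for every finite }T.
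\end{equation}

Later works deal with bounded domains \cite{IRZ}, with artificial compressibility \cite{HRZ}, and with a quasilinear variant of \eqref{nlw} \cite{RS,Sch,Abd,CHR}. For that variant, Sch\"owe \cite{Sch} obtained convergence uniformly in time for smooth data. To our knowledge, the regularity in \cite{PR} has remained the lowest for which \eqref{nlw} is known to be solvable.

One would like to solve \eqref{nlw}, and to pass to the limit, at the critical regularity of \eqref{ns}. We show that the threshold for a stable theory is
\[
\sigma_n=\frac{n-1}{4},
\]
and that the threshold itself is excluded. With $\Lambda=\sqrt{-\Delta}$, set
\[
\|f\|_{\sigma,\eps}=\big\|(1+\eps\Lambda^2)^{\frac{\sigma-s_c}{2}}f\big\|_{\dot H^{s_c}},\qquad
\|(f,g)\|_{\sigma,\eps}=\|f\|_{\sigma,\eps}+\eps\|g\|_{\sigma-1,\eps}.
\]
Let $\Hs^\sigma$ be the space normed by $\|\cdot\|_{\sigma,1}$, and let $\Pi_\eps$ be the projection onto the frequencies $|\xi|<\eps^{-1/2}$.

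\begin{thm}\label{th1}
Let $n\in\{2,3\}$, $\sigma>\sigma_n$ and $0<T\le\infty$. Let $v\in C([0,T);\dot H^{s_c})$ solve \eqref{ns}, with
\[
\|v\|_{L^\infty(0,T;\dot H^{s_c})}+\|v\|_{L^2(0,T;\dot H^{n/2})}\le M.
\]
There are constants $\eta,C>0$, depending only on $\sigma$ and $M$, and numbers $r_\eps$, depending only on $v$ and tending to $0$ with $\eps$, with the following property. If
\[
D_\eps:=\|(u_0^\eps-\Pi_\eps v_0,u_1^\eps)\|_{\sigma,\eps}\quad\text{satisfies}\quad D_\eps+r_\eps<\eta,
\]
then \eqref{nlw} has a solution $u^\eps\in C([0,T);\Hs^\sigma)$, which is smooth if the data are, and
\begin{equation}\label{conv}
\sup_{0\le t<T}\Big(\|u^\eps-v\|_{\dot H^{s_c}}+\|u^\eps-\Pi_\eps v\|_{\sigma,\eps}\Big)\le C(D_\eps+r_\eps).
\end{equation}
The solutions issued from two such data satisfy
\begin{equation}\label{lip}
\sup_{0\le t<T}\|u^\eps-\tilde u^\eps\|_{\sigma,\eps}\le C\,\|(u_0^\eps-\tilde u_0^\eps,u_1^\eps-\tilde u_1^\eps)\|_{\sigma,\eps}.
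\end{equation}
If moreover $v_0\in\dot H^{s_c+s}$ with $0<s\le2$, one can take $r_\eps=\eps^{s/2}\|v_0\|_{\dot H^{s_c+s}}$, and then $\eta$ and $C$ also depend on $s$.
\end{thm}

In particular, $u^\eps$ is the unique limit of classical solutions. The next two results show that Theorem \ref{th1} is false for $s_c\le\sigma\le\sigma_n$, already when $v=0$.

\begin{thm}\label{th2}
Let $n=2$, $0\le\sigma\le\frac14$ and $\eps>0$. For all $\eta,C>0$, there are two smooth solutions of \eqref{nlw} on $[0,\eps]$ whose data have norm $\|\cdot\|_{\sigma,\eps}$ less than $\eta$, and for which \eqref{lip} fails with $T=\eps$.
\end{thm}

\begin{thm}\label{th3}
Let $n=3$, $0<\eps\le1$ and $\eta>0$. There is $u_0^\eps\in\bigcap_mH^m$, with $\|u_0^\eps\|_{H^{1/2}}\le\eta$, such that the smooth solution of \eqref{nlw} with data $(u_0^\eps,0)$ either does not exist on the whole of $[0,\eps]$, or satisfies
\[
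\sup_{0\le t\le\eps}\|u^\eps(t)\|_{\dot H^{1/2}}>\frac1\eta .
\]
\end{thm}

\begin{rmq}
No smallness of $v$ is assumed. One can take $T=\infty$ for every $v_0\in L^2(\R^2)$, and for every global solution $v\in C(\R_+;\dot H^{1/2}(\R^3))$, since such a solution satisfies our bound for some $M$ \cite{GIP}.
\end{rmq}

\begin{rmq}
The hypotheses of \cite{H} imply $D_\eps=O(\eps^{s/2})$ with $\sigma=\frac n2$. Thus the right-hand side of \eqref{old} can be replaced by $C\eps^{s}$, with $C$ independent of $T$. This exponent is optimal, because those hypotheses allow it to be attained at $t=0$.
\end{rmq}

\begin{rmq}
Theorem \ref{th2} is weaker than Theorem \ref{th3}. In dimension two and for $\sigma\le\frac14$, we do not decide whether convergence in $L^2$ may still hold without the estimate \eqref{lip}.
\end{rmq}

Admissible data are easy to find. For any $v_0\in\dot H^{s_c}$, the pair $(\Pi_\eps v_0,0)$ has $D_\eps=0$. If $v_0\in H^\sigma$ with $\sigma_n<\sigma\le s_c+2$, no regularization is needed: the pair $(v_0,0)$ gives an error $O(\eps^{(\sigma-s_c)/2})$. In dimension three, this covers every subcritical Sobolev space.

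The proof of Theorem \ref{th1} rests on the fact that incompressibility makes $u\cdot\nabla u$ a null form. We use the wave-Sobolev spaces of Bourgain and Klainerman-Machedon (see \cite{KS}) and the localized Strichartz estimate of Klainerman and Tataru \cite{KT}. We also need an auxiliary norm, adapted from the $L^1_tL^\infty_x$-type norms used for gauge theories in \cite{KT,MS,KST}. The exponent $\frac14$ corresponds to the one found by Zhou \cite{Z} for null forms in the plane. The damping allows us to work globally in time, with no cutoff.

The negative results come from geometric optics: a fast wave is amplified by the exponential of the integral of the velocity along its ray. Growth along light rays is also the mechanism in Lindblad's counterexamples for other wave equations \cite{L}.

Theorem \ref{th1} is proved in Section \ref{s2}. Sections \ref{s3} and \ref{s4} contain the counterexamples in dimensions two and three.

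\section{Global existence and convergence: proof of Theorem \ref{th1}}\label{s2}

\subsection{Rescaling and choice of the space}

Write $u^\eps(t,x)=\eps^{-1/2}u(t/\eps,x/\sqrt\eps)$ and rescale $v$ and $T$ in the same way. This preserves \eqref{ns} and $M$, reduces \eqref{nlw} to the case $\eps=1$, and turns $\|\cdot\|_{\sigma,\eps}$ into $\|\cdot\|_{\sigma,1}$. From now on $\eps=1$. We put $f^\flat=\Pi_1f$ and $f^\sharp=f-f^\flat$. Solutions are extended by zero for $t<0$.

Let $K(t,\xi)$ solve $K''+K'+|\xi|^2K=0$ for $t>0$, with $K(0)=0$ and $K'(0)=1$, and let $K=0$ for $t<0$. The explicit formula for $K$ gives, for some $c>0$,
\begin{equation}\label{ker}
\begin{aligned}
&|K|\lesssim e^{-ct|\xi|^2},\qquad |K'|\lesssim e^{-ct}+|\xi|^2e^{-ct|\xi|^2}&&\text{if }|\xi|<1,\\
&|\xi||K|+|K'|\lesssim e^{-t/2}&&\text{if }|\xi|\ge1.
\end{aligned}
\end{equation}
Viewing $K$ as a Fourier multiplier and denoting by $*$ the convolution in time, we write \eqref{nlw} as
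\[
u=S(u_0,u_1)+\B(u\otimes u),\qquad S(u_0,u_1)=(K+K')u_0+Ku_1,\qquad \B F=-K*\P\nabla\cdot F .
\]
Let $\zeta=(\tau,\xi)$ and $d(\zeta)=1+\big||\tau|-|\xi|\big|$. The Fourier transform of $K$ in time is $1/P$, where $P=|\xi|^2-\tau^2+i\tau$, and
\begin{equation}\label{symb}
|P(\zeta)|\gtrsim(|\tau|+|\xi|)\,d(\zeta)\qquad\text{if }|\xi|\ge1 .
\end{equation}

Fix $\delta=\frac14\min(1,\sigma-\sigma_n)$. The letters $N$ and $L$ denote dyadic numbers $1,2,4,\dots$, and $f_{N,L}$ is the restriction of $f$ to
\[
\Omega_{N,L}=\{N\le|\xi|<2N,\ L\le d(\zeta)<2L\}.
\]
For a function $f$ of $\zeta$, with inverse Fourier transform $\check f$, define
\[
a_N(f)=\sup_LL^{1/2}\|f_{N,L}\|_2,\qquad \|f\|_X^2=\sum_NN^{2\sigma}a_N(f)^2,
\]
\[
[f]^2=\int\big(\|f(\cdot,\xi)\|_{L^1_\tau}+\|f(\cdot,\xi)\|_{L^2_\tau}\big)^2d\xi .
\]
We have $\|\check f\|_{L^\infty_tL^2_x}\lesssim[f]$ and $[f_{N,L}]\lesssim L^{1/2}\|f_{N,L}\|_2$.

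Next, let $\theta=\theta_{N,L}=\min(1,\sqrt{L/N})$, and let $\mathcal T_{N,L}$ be the set of all functions
\begin{equation}\label{test}
\varphi(\zeta)=\theta\,\one_{\Omega_{N,L}}(\zeta)\int\one_{\{\sin\angle(\xi,\xi')\le5\theta\}}\,g(\zeta')h(\zeta+\zeta')\,d\zeta',
\qquad g,h\ge0,\quad[g],[h]\le1 .
\end{equation}
The auxiliary norm is
\[
\|f\|_Z=\sup_{N,L}\ \sup_{\varphi\in\mathcal T_{N,L}}(NL)^\delta\int|f|\varphi .
\]
We work in the Banach space $E$ of divergence-free fields $u\in C([0,\infty);\Hs^\sigma)$ for which
\[
\|u\|_E=\|u\|_{L^\infty\Hs^\sigma}+\|u^\flat\|_{L^2\dot H^{n/2}}+\|\widehat{u^\sharp}\|_X+\|\widehat{u^\sharp}\|_Z<\infty .
\]
Here the hat is the space-time Fourier transform. Note that $\|u\|_E$ controls $u^\sharp$ in $L^2H^\sigma$ and, by interpolation, $u^\flat$ in $Y:=L^4\dot H^{(n-1)/2}$.

\subsection{Estimating the linear terms}

\begin{lemma}\label{ltest}
If $\varphi\in\mathcal T_{N,L}$, then $(NL)^\delta[\varphi/L]\lesssim N^{\sigma_n+2\delta}$.
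\end{lemma}

\begin{proof}
Let $G(\xi)=\|g(\cdot,\xi)\|_{L^1}+\|g(\cdot,\xi)\|_{L^2}$, and define $H$ likewise from $h$. By Young's inequality in $\tau$ and duality,
\[
[\varphi]\lesssim\theta\sup_{\|F\|_2=1}\iint_{|\xi|<2N,\ \sin\angle(\xi,\xi')\le5\theta}G(\xi')\,|F(\xi)|H(\xi+\xi')\,d\xi\,d\xi'.
\]
For fixed $\xi'$, the variable $\xi$ ranges over a set of measure $O(N^n\theta^{n-1})$. The Cauchy-Schwarz inequality gives $[\varphi]\lesssim N^{n/2}\theta^{(n+1)/2}$. Since $n\le3$, this is at most $N^{\sigma_n}\min(L,N)\le N^{\sigma_n+\delta}L^{1-\delta}$.
\end{proof}

\begin{lemma}\label{llin}
We have $\|S(u_0,u_1)\|_E\lesssim\|(u_0,u_1)\|_{\sigma,1}$ and $\|\B F\|_E\lesssim\|F\|_{L^2\Hs^\sigma}$.
\end{lemma}

\begin{proof}
The first two terms of the norm are estimated by \eqref{ker} and Young's inequality in time, for each fixed $\xi$. For $|\xi|\ge1$, \eqref{symb} gives
\[
|\widehat{S(u_0,u_1)}|\lesssim d^{-1}\big(|\hat u_0|+|\xi|^{-1}|\hat u_1|\big),\qquad|\widehat{\B F}|\lesssim d^{-1}|\hat F|.
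\]
The bounds in $X$ follow at once. The bounds in $Z$ follow from Lemma \ref{ltest} and the Cauchy-Schwarz inequality, since $[\varphi]$ controls $\varphi$ both in $L^2_\xi L^1_\tau$ and in $L^2$.
\end{proof}

\subsection{Estimating the quadratic term}

We begin with a form of the estimate of Klainerman and Tataru \cite{KT}.

\begin{lemma}\label{lstr}
If $f$ is supported in $\Omega_{N,L}\cap(\R\times Q)$, where $Q$ is a cube of side $m\ge1$, then
\[
\|\check f\|_{L^2_tL^\infty_x}\lesssim\min(m,N)^{1/2}N^{\sigma_n+\delta}L^{1/2}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Covering the support by boundedly many smaller cubes, we may assume $m\le N/100$. Cut the support into $O(L)$ slabs $|\tau\mp|\xi|-j|\le1$. By translation in $\tau$ and the Cauchy-Schwarz inequality, it suffices to treat the slab $j=0$, without the factor $L^{1/2}$.

Let $\chi$ and $\chi_Q$ be nonnegative bump functions adapted to $[-1,1]$ and to $Q$. The multiplier $\chi(\tau\mp|\xi|)\chi_Q(\xi)$ has kernel $\check\chi(t)k(t,x)$, where $k$ is a constant times $\int e^{i(x\cdot\xi\pm t|\xi|)}\chi_Q(\xi)\,d\xi$. Choose the first axis through the centre of $Q$. The Hessian of $|\xi|$ in the other $n-1$ variables is comparable to $N^{-1}\mathrm{Id}$, so stationary phase in those variables gives
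\[
|k(t,x)|\lesssim m\min\big(m^{n-1},(N/|t|)^{(n-1)/2}\big).
\]
The kernel therefore has norm $O(mN^{2\sigma_n+2\delta})$ in $L^1_tL^\infty_x$. This bounds the multiplier from $L^2_tL^1_x$ to $L^2_tL^\infty_x$, and the $TT^*$ argument concludes the proof.
\end{proof}

In the rest of this subsection, $\zeta_0=\zeta_1+\zeta_2$ and $\zeta_j\in\Omega_{N_j,L_j}$. We write $\mu=\min N_j$ and $L^*=\max L_j$. Let $\Theta$ be the largest sine of an angle of the triangle with sides $\xi_0,\xi_1,\xi_2$.

\begin{lemma}\label{langle}
We have $\Theta\le5\min(1,\sqrt{L^*/\mu})=5\rho\sqrt{L^*/\mu}$, where $\rho=\min(1,\sqrt{\mu/L^*})$.
\end{lemma}

\begin{proof}
Let $a\le b\le c$ be the lengths of the sides. The smallest of the numbers $|\pm a\pm b\pm c|$ is $a+b-c$. Since $\tau_0=\tau_1+\tau_2$, it is at most $6L^*$. By Heron's formula,
\[
\Theta^2=\frac{(a+b+c)(b+c-a)(a+c-b)(a+b-c)}{4a^2b^2}\le\frac{4b\cdot2b\cdot2a\cdot6L^*}{4a^2b^2}\le\frac{24L^*}{\mu}.\qedhere
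\]
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lhigh}
We have $\|(\B(u^\sharp\otimes w^\sharp))^\sharp\|_E\lesssim\|u\|_E\|w\|_E$.
\end{lemma}

\begin{proof}
Assume $\|u\|_E=\|w\|_E=1$, and put $F_1=|\widehat{u^\sharp}|$ and $F_2=|\widehat{w^\sharp}|$. Since $\hat u(\zeta_1)\perp\xi_1$, we have $|\hat u(\zeta_1)\cdot\xi_0|\le\Theta|\xi_0||\hat u(\zeta_1)|$. By \eqref{symb}, the Fourier transform to be estimated is bounded by a constant times
\[
b(\zeta_0)=\frac{\one_{\{|\xi_0|\ge1\}}}{d(\zeta_0)}\int\Theta\,F_1(\zeta_1)F_2(\zeta_0-\zeta_1)\,d\zeta_1 .
\]
Let $f_j=(F_j)_{N_j,L_j}$ and $A_j=a_{N_j}(F_j)\le N_j^{-\sigma}$ for $j=1,2$. For $f_0\ge0$ supported in $\Omega_{N_0,L_0}$, consider
\[
I=\iint\Theta\,f_0(\zeta_1+\zeta_2)f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1d\zeta_2 .
\]
By symmetry we may assume $N_1\le N_2$. Then $N_0\le4N_2$, or else $I=0$.

\medskip\noindent\textbf{Step 1: a trilinear bound.}
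Let $\{i,j,k\}=\{0,1,2\}$. Bound $\Theta$ by Lemma \ref{langle}, and decompose the two factors of highest frequency along cubes of side $\mu$ in $\xi$. Each cube of one factor interacts with $O(1)$ cubes of the other. Apply Plancherel's theorem and H\"older's inequality, with $\check f_k$ in $L^2L^\infty$, $\check f_j$ in $L^2L^2$ and $\check f_i$ in $L^\infty L^2$. Both $\|\cdot\|_2^2$ and $[\cdot]^2$ are additive over the cubes, so Lemma \ref{lstr} and the Cauchy-Schwarz inequality give
\begin{equation}\label{tri}
I\lesssim\rho\,N_k^{\sigma_n+\delta}\cdot L_k^{1/2}\|f_k\|_2\cdot(L^*)^{1/2}\|f_j\|_2\cdot[f_i].
\end{equation}
Since $\rho\le(N_1/L^*)^\delta$, we have $\rho N_1^{\sigma_n+\delta}A_1\le(N_1L^*)^{-\delta}$. We claim that
\begin{align}
I&\lesssim(N_1L^*)^{-\delta}A_2\,[f_0]&&\text{if }L^*\in\{L_1,L_2\},\label{I1}\\
I&\lesssim(N_1L^*)^{-\delta}A_2\,L_0^{1/2}\|f_0\|_2&&\text{in all cases.}\label{I2}
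\end{align}
There are four cases.
\begin{itemize}
\item If $L^*=L_2$, use \eqref{tri} with $(i,j,k)=(0,2,1)$.
\item If $L^*=L_1$ and $N_1>N_0$, then $N_2\lesssim N_1$. Use \eqref{tri} with $(i,j,k)=(0,1,2)$.
\item If $L^*=L_1$ and $N_1\le N_0$, then $\mu=N_1$, and $\sin\angle(\xi_1,\xi_2)\le\Theta\le5\theta_{N_1,L_1}$ by Lemma \ref{langle}. Taking $g=f_2/[f_2]$ and $h=f_0/[f_0]$ in \eqref{test}, we get $I\le5(N_1L_1)^{-\delta}\|F_1\|_Z[f_2][f_0]$.
\item If $L^*=L_0$, use \eqref{tri} with $(i,j,k)=(2,0,1)$.
\end{itemize}
The first three cases give \eqref{I1}, hence also \eqref{I2}. The last one gives \eqref{I2}.

\medskip\noindent\textbf{Step 2: the norms of $X$ and $L^\infty H^\sigma$.}
The quantity $(N_1L^*)^{-\delta}$ is summable in $N_1,L_0,L_1,L_2$. By \eqref{I2} and duality,
\[
\sum_{L_0}L_0^{1/2}\|b_{N_0,L_0}\|_2\lesssim\sum_{N\ge N_0/4}\big(a_N(F_1)+a_N(F_2)\big).
\]
Since $\sigma>0$, the right-hand side multiplied by $N_0^\sigma$ is bounded in $\ell^2$. This controls $\|b\|_X$. It also controls $|\xi|^\sigma b$ in $L^2_\xi L^1_\tau$, which gives boundedness and continuity in time with values in $H^\sigma$.

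\medskip\noindent\textbf{Step 3: the norm of $Z$.}
Take $f_0=\varphi/L_0$ with $\varphi\in\mathcal T_{N_0,L_0}$. It suffices to prove
\begin{equation}\label{I3}
(N_0L_0)^\delta I\lesssim(N_1N_2L^*)^{-\delta},
\end{equation}
because the right-hand side is summable in $N_1,N_2,L_1,L_2$, uniformly in $L_0$. If $L^*\in\{L_1,L_2\}$, this follows from \eqref{I1}, Lemma \ref{ltest} and $N_0\le4N_2$.

Suppose that $L^*=L_0$. Decompose $f_1$ and $f_2$ into pieces $f_1^Q$ and $f_2^{Q'}$ along cubes of side $N_0$. Each $Q$ interacts with $O(1)$ cubes $Q'$, and conversely. For every interacting pair, we drop the two indicator functions in \eqref{test}, which is allowed because all the factors are nonnegative. We then use Plancherel's theorem, with $\check g$ and $\check h$ in $L^\infty L^2$, and Lemma \ref{lstr}:
\begin{align*}
I&\lesssim\rho\Big(\frac{L_0}{\mu}\Big)^{1/2}\frac{\theta_{N_0,L_0}}{L_0}\sum_{Q,Q'}\|\check f_1^Q\|_{L^2L^\infty}\|\check f_2^{Q'}\|_{L^2L^\infty}\\
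&\lesssim\frac{\rho}{(\mu N_0)^{1/2}}\,\mu^{1/2}N_0^{1/2}(N_1N_2)^{\sigma_n+\delta}A_1A_2\le\rho\,(N_1N_2)^{-3\delta}.
\end{align*}
Since $\rho\le(N_1/L_0)^{2\delta}$ and $N_0\le4N_2$, this proves \eqref{I3}.
\end{proof}

We shall use the classical product laws, which follow from Bony's decomposition \cite[Chapter 2]{BCD}:
\begin{equation}\label{prod}
\|fg\|_{\dot H^{s_c}}\lesssim\|f\|_{\dot H^{\frac{n-1}2}}\|g\|_{\dot H^{\frac{n-1}2}},\qquad
\|f\otimes f\|_{\dot H^{a-1}}\lesssim\|f\|_{\dot H^{s_c}}\|f\|_{\dot H^a}\quad(a+s_c>0).
\end{equation}
For a function of $x$, write $\|f\|_W=\|\hat f\|_{L^1}$. Then $\|f^\flat\|_W\lesssim\|f\|_{\dot H^{s_c}}$.

\begin{lemma}\label{lbil}
We have $\|\B(u\otimes w)\|_E\lesssim\|u\|_E\|w\|_E$. Moreover, with the factors in either order,
\[
\|\B(u^\flat\otimes w^\sharp)\|_E\lesssim\|u^\flat\|_{L^\infty W}\|w\|_E,\qquad
\|\B(u^\flat\otimes w^\flat)\|_E\lesssim\|u^\flat\|_Y\|w^\flat\|_Y .
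\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{llin}. The first of the two displayed bounds follows from $\|u^\flat\otimes w^\sharp\|_{H^\sigma}\lesssim\|u^\flat\|_W\|w^\sharp\|_{H^\sigma}$. The second follows from \eqref{prod}, since $u^\flat\otimes w^\flat$ has frequencies less than $2$. Finally, Bernstein's inequality gives
\[
\|(u^\sharp\otimes w^\sharp)^\flat\|_{L^2\Hs^\sigma}\lesssim\|u^\sharp\|_{L^\infty L^2}\|w^\sharp\|_{L^2L^2},
\]
and Lemma \ref{lhigh} treats the remaining term.
\end{proof}

\subsection{Estimating the error made by the Navier-Stokes solution}

Until the end of this section, constants may depend on $M$. Let $F=\one_{[0,T)}v\otimes v$, which is bounded in $L^2\dot H^{s_c}$ by \eqref{prod}. We extend $v$ to all positive times as the solution of $\partial_tv-\Delta v=-\P\nabla\cdot F$. Put
\[
V=v^\flat,\qquad R_0=S(v_0^\flat,0)+\B(\one_{[0,T)}V\otimes V)-V .
\]
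With $\Gamma_0=\min(1,\Lambda)^{1/2}$, define
\[
r=\|\Gamma_0v_0\|_{\dot H^{s_c}}+\|\Gamma_0F\|_{L^2\dot H^{s_c}},\qquad r_s=\|v_0\|_{\dot H^{s_c+s}} .
\]
In the original variables, $\Gamma_0$ becomes $\min(1,\sqrt\eps\Lambda)^{1/2}$. Hence $r\to0$ as $\eps\to0$, by dominated convergence. Likewise, $r_s$ becomes $\eps^{s/2}\|v_0\|_{\dot H^{s_c+s}}$.

\begin{lemma}\label{lres}
We have $\|R_0\|_E+\|v^\sharp\|_{L^\infty\dot H^{s_c}}+\|V\|_{L^\infty W}\lesssim r$. For $0<s\le2$, we also have
\[
\|R_0\|_E+\|v^\sharp\|_{L^\infty\dot H^{s_c}}\lesssim r_s,\qquad r\lesssim r_s^{\min(1,1/(2s))}.
\]
\end{lemma}

\begin{proof}
Denote by $V_t$ the function $\Delta V-\P\nabla\cdot F^\flat$, which is $\partial_tV$ for $t>0$. Taking Laplace transforms in time, one checks that $V=S(v_0^\flat,0)+\B F^\flat+K'*V_t$. Therefore
\[
R_0=\B\big(\one_{[0,T)}V\otimes V-F^\flat\big)-K'*V_t .
\]
The tensor in parentheses has frequencies less than $2$, and equals $\one_{[0,T)}(V\otimes V-v\otimes v)+F^\sharp$. By Lemma \ref{llin} and \eqref{prod},
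\begin{equation}\label{res1}
\|R_0\|_E\lesssim\|v^\sharp\|_Y+\|F^\sharp\|_{L^2\dot H^{s_c}}+\|K'*V_t\|_E .
\end{equation}
By \eqref{ker} and Young's inequality in time,
\begin{equation}\label{res2}
\|K'*V_t\|_E\lesssim\min\Big(\|V_t\|_{L^2\dot H^{s_c}},\ \|V_t\|_{L^\infty\dot H^{s_c}}+\|V_t\|_{L^2\dot H^{n/2}}\Big).
\end{equation}

The energy estimate for the heat equation bounds $\Gamma_0v$ in $L^\infty\dot H^{s_c}\cap L^2\dot H^{n/2}$ by $Cr$. So every term in \eqref{res1} is $O(r)$, if we use the first bound in \eqref{res2}. Also $\|V\|_W\lesssim\|\Gamma_0v\|_{\dot H^{s_c}}$, by the Cauchy-Schwarz inequality. This proves the first assertion.

For $s>0$, the usual propagation of regularity for \eqref{ns}, by an energy estimate and Gronwall's lemma with weight $\|v\|_{\dot H^{(n-1)/2}}^4$, gives
\[
\|v\|_{L^\infty\dot H^{s_c+s}}+\|v\|_{L^2\dot H^{n/2+s}}\lesssim r_s .
\]
By \eqref{prod}, $F$ is then $O(r_s)$ in $L^\infty\dot H^{s_c+s-1}\cap L^2\dot H^{s_c+s}$. Since $s\le2$ and $V_t$ has frequencies less than $1$, the second bound in \eqref{res2} is $O(r_s)$. So are $\|v^\sharp\|_{L^\infty\dot H^{s_c}}$ and the other terms in \eqref{res1}. The estimate of $r$ follows from $\Gamma_0\le\Lambda^{\min(s,1/2)}$ and interpolation.
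\end{proof}

\subsection{Conclusion}

We look for $u\in E$ such that
\begin{equation}\label{duh}
u=g+\B(u\otimes u),\qquad g=S(u_0,u_1)-\B(\one_{[T,\infty)}V\otimes V).
\end{equation}
The last term vanishes for $t<T$, so $u$ will solve \eqref{nlw} on $[0,T)$. For $w=u-V$, the equation reads
\begin{equation}\label{eqw}
w-\mathcal L_1w-\mathcal L_2w=R+\B(w\otimes w),\qquad R=R_0+S(u_0-v_0^\flat,u_1),
\end{equation}
where $\mathcal L_1w=\B(V\otimes w^\flat+w^\flat\otimes V)$, and $\mathcal L_2w$ is the same expression with $w^\sharp$ in place of $w^\flat$.

We first invert $1-\mathcal L_1$. By Lemma \ref{lbil}, $z\mapsto(\mathcal L_1z)^\flat$ is bounded on $Y$, and it is causal in time. Split $\R_+$ into finitely many intervals, their number depending only on $M$, on each of which $V$ is small in $L^4\dot H^{(n-1)/2}$. The operator is then block triangular, with diagonal blocks of norm at most $\frac12$. Hence the equation $w=f+\mathcal L_1w$ determines $w^\flat$ in $Y$, and then $w$ in $E$, with $\|w\|_E\lesssim\|f\|_E$.

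By Lemmas \ref{lbil} and \ref{lres}, $\mathcal L_2$ has norm $O(r)$ on $E$. So, when $r$ or $r_s$ is small, $1-\mathcal L_1-\mathcal L_2$ has an inverse whose norm is bounded in terms of $\sigma$ and $M$.

Lemmas \ref{llin} and \ref{lres} give $\|R\|_E\lesssim D_\eps+r_\eps$, where $r_\eps$ is $r$ or $r_s$. If this is small enough, the contraction principle solves \eqref{eqw} uniquely in a small ball of $E$. The solution satisfies $\|w\|_E\lesssim\|R\|_E$ and is a smooth Lipschitz function of $R$. Together with the bound on $v^\sharp$, this proves \eqref{conv} and \eqref{lip}.

Finally, suppose that the data belong to $\Hs^m\times\Hs^{m-1}$ for all $m$. Translations $\tau_y$ in space are isometries of $E$, and $y\mapsto\tau_yg$ and $y\mapsto\tau_yV$ are smooth maps into $E$. For small $y$, $\tau_yu$ lies in the ball of uniqueness around $V$, and it solves \eqref{duh} with $\tau_yg$ in place of $g$. Thus $y\mapsto\tau_yu$ is smooth near $0$. All space derivatives of $u$ therefore lie in $E$, and $u$ is the classical solution on $[0,T)$. This completes the proof of Theorem \ref{th1}.

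\section{The two-dimensional case: proof of Theorem \ref{th2}}\label{s3}

We keep $\eps=1$. From now on, \emph{smooth} means smooth in time with values in every $H^m$. The first subsection holds for $n=2$ and $n=3$.

\subsection{Amplification of oscillations}

The space $\mathcal A=\{f\in L^2:\ \hat f\in L^1\}$ is an algebra, and $\|fg\|_{H^m}\lesssim\|f\|_W\|g\|_{H^m}+\|g\|_W\|f\|_{H^m}$. Since $|\xi||K|\lesssim1$, we have
\begin{equation}\label{wiener}
\|\B F(t)\|\lesssim\int_0^t\|F(s)\|\,ds
\end{equation}
for each of the norms of $W$, $L^2$ and $H^m$. Hence smooth data give a unique smooth solution, which persists as long as it is bounded in $\mathcal A$.

For a smooth solution $U$ on $[0,1]$ and a unit vector $\omega$, define the amplification factor
\[
\Gamma_U(t,x,\omega)=\exp\Big(-\frac t2+\frac12\int_0^tU(s,x+s\omega)\cdot\omega\,ds\Big).
\]

\begin{lemma}\label{lwkb}
Let $e\perp\omega$ be unit vectors, let $a\in C_c^\infty$ be real, and put $\phi_\lambda=\P(a\,e\cos(\lambda\omega\cdot x))$. There is $\gamma_0>0$ such that, for $\lambda\ge1$ and $0<\gamma\le\gamma_0$, the solution $u$ with data $(U(0)+\gamma\phi_\lambda,\partial_tU(0))$ is smooth on $[0,1]$ and satisfies
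\[
u=U+\frac\gamma2\sum_\pm a^U_\pm\,e\cos\big(\lambda(\omega\cdot x\mp t)\big)+O\Big(\gamma^2+\frac\gamma\lambda\Big)\quad\text{in }L^\infty(0,1;L^2).
\]
Here $a^U_\pm(t,x\pm t\omega)=a(x)\Gamma_U(t,x,\pm\omega)$, and the constants depend on $U$ and $a$.
\end{lemma}

\begin{proof}
The fields $\phi_\lambda$ are bounded in $\mathcal A$ uniformly in $\lambda$. By \eqref{wiener} and Gronwall's lemma, for small $\gamma$ the solution exists on $[0,1]$ and $u=U+\gamma w+O(\gamma^2)$ in $\mathcal A$. Here $w$ solves the equation linearized at $U$, with data $(\phi_\lambda,0)$.

Let $z=\frac12\sum_\pm a_\pm^U\,e\cos(\lambda(\omega\cdot x\mp t))$. In the expression
\[
(\partial_{tt}+\partial_t-\Delta)z+\nabla\cdot(U\otimes z+z\otimes U),
\]
the terms of order $\lambda^2$ cancel. Those of order $\lambda$ cancel too, because $e\perp\omega$ and
\[
2(\partial_t\pm\omega\cdot\nabla)a^U_\pm=(\pm U\cdot\omega-1)a^U_\pm .
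\]
What remains is a sum of oscillations of frequency $\lambda$ with fixed smooth amplitudes, so it is $O(1/\lambda)$ in $H^{-1}$. The same is true of $\partial_tz(0)$. Moreover, $z-\P z=O(1/\lambda)$ in $L^2$, again because $e\perp\omega$. Thus $\P z-w$ solves the linearized equation with initial value zero, and with initial velocity and source of size $O(1/\lambda)$ in $H^{-1}$. Since $|K|\lesssim(1+|\xi|)^{-1}$, Gronwall's lemma gives $\P z-w=O(1/\lambda)$ in $L^2$.
\end{proof}

We shall take $\|a\|_2=1$, with $a$ supported so close to a given point that $a_+^U(t)$ and $a_-^U(t)$ have disjoint supports at the time $t>0$ under consideration. When $0<\sigma\le\frac12$, we take $\gamma=\frac\eta2\lambda^{-\sigma}$ and let $\lambda\to\infty$. Then $\|\gamma\phi_\lambda\|_{H^\sigma}\to\eta/\sqrt8$. Keeping only the frequencies $|\xi|>\lambda/2$ in Lemma \ref{lwkb}, we get
\begin{equation}\label{low1}
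\liminf_{\lambda\to\infty}\|u(t)-U(t)\|_{\dot H^\sigma}\ge c\eta\,\|a\,\Gamma_U(t,\cdot,\omega)\|_2,
\end{equation}
with an absolute constant $c>0$. In the same way, if $\tilde u$ is obtained by adding the same oscillation to another smooth solution $\tilde U$, then
\begin{equation}\label{low2}
\liminf_{\lambda\to\infty}\|u(t)-\tilde u(t)\|_{\dot H^\sigma}\ge c\eta\,\|a\,(\Gamma_U-\Gamma_{\tilde U})(t,\cdot,\omega)\|_2 .
\end{equation}

\subsection{The range $0<\sigma\le\frac14$}

Let $n=2$. For a smooth divergence-free field $f$, set
\[
\Phi(f)=\int_0^1S(f,0)(t,te_1)\cdot e_1\,dt .
\]
We claim that $\Phi$ is unbounded for the norm of $H^\sigma$. Since $\hat f(\xi)$ is orthogonal to $\xi$, the square of the norm of $\Phi$ is a constant times
\begin{equation}\label{knapp}
\int|m(\xi)|^2\frac{\xi_2^2}{|\xi|^2}(1+|\xi|^2)^{-\sigma}d\xi,\qquad m(\xi)=\int_0^1(K+K')(t,\xi)e^{it\xi_1}dt .
\end{equation}
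For $t\le1$ and large $\xi$, we have $K+K'=e^{-t/2}\cos(t|\xi|)+O(1/|\xi|)$. If $\xi_1$ is large and $0\le\xi_2\le\sqrt{\xi_1}$, then $0\le|\xi|-\xi_1\le\frac12$, and so $\operatorname{Re}m\ge\frac14$. This region contributes to \eqref{knapp} at least a multiple of $\int^\infty\xi_1^{-1/2-2\sigma}d\xi_1$, which is infinite for $\sigma\le\frac14$. The claim follows.

Fix $f$ with $\|f\|_{H^\sigma}=1$ and $|\Phi(f)|$ large. For small $\kappa>0$, let $U$ be the solution with data $(\kappa f,0)$, and let $\tilde U=0$. By \eqref{wiener}, $U$ is smooth on $[0,1]$ and $U=\kappa S(f,0)+O(\kappa^2)$ uniformly. For $\kappa$ small enough, it follows that
\[
|(\Gamma_U-\Gamma_{\tilde U})(1,0,e_1)|\ge\frac\kappa4|\Phi(f)| .
\]
Apply \eqref{low2} with $\omega=e_1$, $t=1$, and $a$ concentrated near $0$. For large $\lambda$, the data of $u$ and $\tilde u$ have norm less than $\eta$, and their difference has norm $\kappa$. On the other hand,
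\[
\|u(1)-\tilde u(1)\|_{H^\sigma}\gtrsim\eta\,|\Phi(f)|\,\kappa .
\]
Since $|\Phi(f)|$ can be arbitrarily large, \eqref{lip} fails.

\subsection{The critical case $\sigma=0$}

Here we use exact solutions. Let $\psi_1\in C_c^\infty(\R^2)$ be radial. For $\nu\ge0$, let $\psi^\nu$ solve
\[
\partial_{tt}\psi^\nu+\nu\partial_t\psi^\nu-\Delta\psi^\nu=0,\qquad(\psi^\nu,\partial_t\psi^\nu)|_{t=0}=(0,\psi_1).
\]
For $\nu>0$, set $U(t,x)=\nu^{-1}(\partial_2\psi^\nu,-\partial_1\psi^\nu)(t/\nu,x/\nu)$. The stream function is radial, so $U\cdot\nabla U$ is a gradient and $U$ solves \eqref{nlw}. Its data have norm at most $\|\psi_1\|_2$ in $L^2\times H^{-1}$. For fixed $T$,
\[
\int_0^{\nu T}U(t,te_1+\nu e_2)\cdot e_1\,dt=\int_0^T\partial_2\psi^\nu(t,t,1)\,dt\longrightarrow\int_0^T\partial_2\psi^0(t,t,1)\,dt\qquad(\nu\to0).
\]
Now $\partial_2\psi^0$ vanishes on $x_2=0$, and $\partial_2^2\psi^0=(\partial_t+\partial_1)(\partial_t-\partial_1)\psi^0$. The limit therefore equals
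\[
\int_0^1(\partial_t-\partial_1)\psi^0(T,T,y)\,dy-\int_0^1\psi_1(0,y)\,dy .
\]
The first integral tends to $0$ as $T\to\infty$, by dispersion. Since $1/|x|$ is not square integrable near the origin, we can make the second term arbitrarily large and positive while keeping $\|\psi_1\|_2<\eta/2$.

Choosing $\psi_1$, then $T$, then $\nu<1/T$, we obtain a solution $U$ with small data for which $\Gamma_U(\nu T,\nu e_2,e_1)$ is as large as we wish. Apply Lemma \ref{lwkb} with $a$ concentrated near $\nu e_2$, with $\lambda$ large and $\gamma$ small. The data of $u$ and $U$ differ by at most $\gamma$ in $L^2$, whereas
\[
\|(u-U)(\nu T)\|_2\gtrsim\gamma\,\Gamma_U(\nu T,\nu e_2,e_1).
\]
This completes the proof of Theorem \ref{th2}.

\section{The three-dimensional case: proof of Theorem \ref{th3}}\label{s4}

Returning from $\eps=1$ to $\eps\le1$ preserves the $\dot H^{1/2}$ norm and does not increase the $H^{1/2}$ norm. So we may take $\eps=1$. We argue by contradiction, and assume that for some $\eta>0$ the following holds.
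\begin{quote}
(H) Every smooth $u_0$ with $\|u_0\|_{H^{1/2}}\le\eta$ generates, with $u_1=0$, a smooth solution on $[0,1]$ whose $\dot H^{1/2}$ norm stays at most $1/\eta$.
\end{quote}

\subsection{Two consequences of (H)}

Let $g(x)=\one_{\{|x|<1\}}(x_2,x_1,0)$, and set $\ell_t(f)=t^{-3}\int f(x)\cdot g(x/t)\,dx$. We have
\begin{equation}\label{ell}
|\ell_t(f)|\lesssim\min\big(\|f\|_{L^\infty},\ t^{-1}\|f\|_{\dot H^{1/2}}\big).
\end{equation}
If $f$ is smooth and divergence-free, the divergence theorem gives
\begin{equation}\label{flux}
\ell_t(f)=\int_{S^2}\omega_1\omega_2\,f(t\omega)\cdot\omega\,d\omega,\qquad\int_{S^2}f(t\omega)\cdot\omega\,d\omega=0 .
\end{equation}

\begin{lemma}\label{lH}
Under (H), there is $C_*\ge1$ such that, if $u_0$ is smooth and $\|u_0\|_{H^{1/2}}\le\eta/2$, then for $0\le t\le1$
\begin{equation}\label{cons}
\|u(t)\|_{\dot H^{1/2}}\le C_*\|u_0\|_{H^{1/2}},\qquad\int_0^t\ell_s(u(s))\,ds\le C_* .
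\end{equation}
\end{lemma}

\begin{proof}
We may assume $u_0\ne0$. Let $m\ge1$ be the integer part of $\eta^2/(4\|u_0\|^2_{H^{1/2}})$, and put
\[
\tilde u(t,x)=\sum_{j=1}^mu(t,x-jRe_1).
\]
As $R\to\infty$, $\tilde u$ stays bounded in $H^2$, and the products of distinct translates tend to $0$ in $H^2$. By \eqref{wiener} and Gronwall's lemma, the solution with data $(\tilde u(0),0)$ equals $\tilde u+o(1)$ in $L^\infty(0,1;H^2)$. Also $\|\tilde u(0)\|_{H^{1/2}}\le\eta/2+o(1)$. So (H) gives $m\|u(t)\|^2_{\dot H^{1/2}}\le\eta^{-2}$, which is the first bound.

Next, apply \eqref{low1} with $U=u$, $\sigma=\frac12$, and $a$ concentrating at the origin. For large $\lambda$, (H) applies to the perturbed solution. Hence $c\eta\,\Gamma_u(t,0,\omega)\le2/\eta$, and $\int_0^tu(s,s\omega)\cdot\omega\,ds$ is bounded above by a constant depending only on $\eta$. Multiply this inequality by $1+\omega_1\omega_2\ge0$, integrate over $S^2$, and use \eqref{flux}. This gives the second bound.
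\end{proof}

We now construct data for which the second bound in \eqref{cons} fails.

\subsection{Estimating the linear part}

Let $f=(\partial_2\psi,-\partial_1\psi,0)$, where $\hat\psi=(\xi_1^2-\xi_2^2)\chi(|\xi|)$ and $\chi\in C_c^\infty((1,2))$ is nonnegative and not identically zero. Put $h(t)=\ell_t(\cos(t\Lambda)f)$. We have
\[
\int_{|x|<1}x_je^{ix\cdot\xi}dx=i\pi\frac{\xi_j}{|\xi|}G(|\xi|),\qquad G(k)=\int_{-1}^1y(1-y^2)\sin(ky)\,dy=O\big((1+k)^{-2}\big).
\]
Hence, for a real constant $c_0\ne0$,
\[
h(t)=c_0\int\frac{(\xi_1^2-\xi_2^2)^2}{|\xi|}\,\chi(|\xi|)\cos(t|\xi|)\,G(t|\xi|)\,d\xi=O\big((1+t)^{-2}\big).
\]
Inserting a factor $e^{-\alpha k}$ and letting $\alpha\to0$, we find
\[
\int_0^\infty G(k)\cos k\,dk=\int_{-1}^1y(1-y^2)\frac{y}{y^2-1}\,dy=-\frac23 .
\]
Thus $\int_0^\infty h\ne0$. After multiplying $f$ by a real constant, we may assume that $\int_0^\infty h=1$.

Fix $A>C_*$. For a large integer $J$, let
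\[
u_0(x)=\frac AJ\sum_{k=J+1}^{2J}2^kf(2^kx),\qquad t_0=2^{-2J},\qquad t_1=2^{-J}.
\]
Below, constants may depend on $A$, $f$ and $\eta$, but not on $J$. The terms of the sum have disjoint spectra, so
\[
M_J:=C_*\|u_0\|_{H^{1/2}}\simeq J^{-1/2}.
\]
For large $J$, Lemma \ref{lH} applies to the solution $u$ with data $(u_0,0)$. In particular, $\|u(t)\|_{\dot H^{1/2}}\le M_J$ on $[0,1]$. By scaling,
\begin{equation}\label{linpart}
\int_{t_0}^{t_1}\ell_t(\cos(t\Lambda)u_0)\,dt=\frac AJ\sum_{k=J+1}^{2J}\int_{2^{k-2J}}^{2^{k-J}}h(t)\,dt=A+O(1/J).
\end{equation}
Moreover, $t_0\|u_0\|_W\lesssim1/J$. By \eqref{wiener} and a continuity argument, $\|u(t)\|_W\lesssim\|u_0\|_W$ on $[0,t_0]$. Therefore \eqref{ell} gives
\begin{equation}\label{short}
\int_0^{t_0}|\ell_t(u(t))|\,dt=O(1/J).
\end{equation}

\subsection{Estimating the quadratic part}

Treat the damping as a source term in the wave equation, and integrate it by parts in time. This gives
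\begin{equation}\label{dec}
u(t)=\cos(t\Lambda)u_0+\mathcal Q[u](t)+\mathcal E(t),
\end{equation}
where
\[
\mathcal Q[u](t)=-\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}\P\nabla\cdot(u\otimes u)(s)\,ds,\qquad
\mathcal E(t)=\frac{\sin(t\Lambda)}{\Lambda}u_0-\int_0^t\cos((t-s)\Lambda)u(s)\,ds .
\]
The last term satisfies $\|\mathcal E(t)\|_{\dot H^{1/2}}\le2tM_J$.

\begin{lemma}\label{lquad}
As $J\to\infty$, we have $\sup_{0<t\le t_1}t\,|\ell_t(\mathcal Q[u](t))|=o(M_J^2)$.
\end{lemma}

\begin{proof}
For each $J$, choose any $t\in(0,t_1]$, and set $z_J(s,x)=M_J^{-1}\,t\,u(ts,tx)$ for $0\le s\le1$. Then $\|z_J(s)\|_{\dot H^{1/2}}\le1$, so $z_J\otimes z_J$ is bounded in $L^\infty L^{3/2}$. By scaling,
\begin{equation}\label{pair}
t\,\ell_t(\mathcal Q[u](t))=M_J^2\int_0^1\!\!\int(z_J\otimes z_J):\Psi\,dx\,ds,\qquad\Psi(s)=\nabla\Lambda^{-1}\sin((1-s)\Lambda)\P g .
\end{equation}
The field $g$ is compactly supported, bounded and of bounded variation, so it belongs to $H^{1/3}$. The Strichartz estimate $\|e^{is\Lambda}\phi\|_{L^6_sL^3_x}\lesssim\|\phi\|_{\dot H^{1/3}}$ in $\R^3$ \cite[Chapter 8]{BCD} shows that $\Psi\in L^1(0,1;L^3)$.

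Rescaling \eqref{dec}, we obtain
\[
z_J(s)=\cos(s\Lambda)z_J(0)+M_J\mathcal Q[z_J](s)+O(t_1),
\]
with the last term measured in $\dot H^{1/2}$. Each dyadic block of $z_J(0)$ has norm $O(1/(JM_J))=O(J^{-1/2})$ in $\dot H^{1/2}$, so the first term tends weakly to $0$. Since $L^{3/2}\subset\dot H^{-1/2}$, the second term is $O(M_J)$ in $\dot H^{-1/2}$. Hence, for each $s$, $z_J(s)$ tends weakly to $0$ in $\dot H^{1/2}$.

By Rellich's theorem, $z_J(s)\to0$ in $L^2_{\rm loc}$. Thus $z_J(s)\otimes z_J(s)$ tends weakly to $0$ in $L^{3/2}$. By dominated convergence in $s$, the integral in \eqref{pair} tends to $0$. Since the times $t$ were arbitrary, the lemma follows.
\end{proof}

\subsection{Conclusion}

We have $\int_{t_0}^{t_1}dt/t=J\log2$ and $M_J^2\simeq1/J$. By Lemma \ref{lquad} and \eqref{ell},
\[
\int_{t_0}^{t_1}\big|\ell_t\big(\mathcal Q[u](t)+\mathcal E(t)\big)\big|\,dt=o(JM_J^2)+O(t_1M_J)=o(1).
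\]
Combining this with \eqref{linpart}, \eqref{short} and \eqref{dec}, we find
\[
\int_0^{t_1}\ell_t(u(t))\,dt\longrightarrow A>C_*\qquad(J\to\infty),
\]
which contradicts \eqref{cons}. So (H) is false for every $\eta>0$, and Theorem \ref{th3} is proved.

\begin{thebibliography}{99}

\bibitem{BNP} Y. Brenier, R. Natalini and M. Puel, On a relaxation approximation of the incompressible Navier-Stokes equations, \emph{Proc. Amer. Math. Soc.} 132 (2004), 1021--1028.

\bibitem{PR} M. Paicu and G. Raugel, Une perturbation hyperbolique des \'equations de Navier-Stokes, \emph{ESAIM Proc.} 21 (2007), 65--87.

\bibitem{H} I. Hachicha, Global existence for a damped wave equation and convergence towards a solution of the Navier-Stokes problem, \emph{Nonlinear Anal.} 96 (2014), 68--86; arXiv:1205.5166.

\bibitem{IRZ} A. Ilyin, Y. Rykov and S. Zelik, Hyperbolic relaxation of the 2D Navier-Stokes equations in a bounded domain, \emph{Physica D} 376 (2018), 171--179.

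\bibitem{HRZ} Q. Huang, C. Rohde and R. Zhang, Convergence of a two-parameter hyperbolic relaxation system toward the incompressible Navier-Stokes equations, arXiv:2601.19846.

\bibitem{RS} R. Racke and J. Saal, Hyperbolic Navier-Stokes equations I: local well-posedness, \emph{Evol. Equ. Control Theory} 1 (2012), 195--215.

\bibitem{Sch} A. Sch\"owe, Global strong solution for large data to the hyperbolic Navier-Stokes equation, arXiv:1409.7797.

\bibitem{Abd} B. Abdelhedi, Global existence of solutions for hyperbolic Navier-Stokes equations in three space dimensions, \emph{Asymptot. Anal.} 112 (2019), 213--225.

\bibitem{CHR} O. Coulaud, I. Hachicha and G. Raugel, Hyperbolic quasilinear Navier-Stokes equations in $\R^2$, \emph{J. Dynam. Differential Equations} 34 (2022), 2749--2785.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, \emph{Ann. Inst. Fourier} 53 (2003), 1387--1424.

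\bibitem{KS} S. Klainerman and S. Selberg, Bilinear estimates and applications to nonlinear wave equations, \emph{Commun. Contemp. Math.} 4 (2002), 223--295.

\bibitem{KT} S. Klainerman and D. Tataru, On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$, \emph{J. Amer. Math. Soc.} 12 (1999), 93--116.

\bibitem{MS} M. Machedon and J. Sterbenz, Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations, \emph{J. Amer. Math. Soc.} 17 (2004), 297--359.

\bibitem{KST} J. Krieger, J. Sterbenz and D. Tataru, Global well-posedness for the Maxwell-Klein-Gordon equation in $4+1$ dimensions: small energy, \emph{Duke Math. J.} 164 (2015), 973--1040.

\bibitem{Z} Y. Zhou, Local existence with minimal regularity for nonlinear wave equations, \emph{Amer. J. Math.} 119 (1997), 671--703.

\bibitem{L} H. Lindblad, Counterexamples to local existence for semi-linear wave equations, \emph{Amer. J. Math.} 118 (1996), 1--16.

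\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\end{thebibliography}

\end{document}
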